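\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\E}{\mathcal E}
\newcommand{\Ca}{\mathcal C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Complete frequencies in $H^p$]{A characterization of Koenigs domains with complete frequencies in $H^p$}
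\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1\le p<\infty$, we characterize the non-elliptic semigroups in the unit disc for which the eigenfunctions of the generator of the induced composition semigroup span $H^p$. The condition involves only the hyperbolic distance of the Koenigs domain, so it does not depend on $p$. We turn it into explicit tests for domains with combs and for Lipschitz domains. In particular, the sufficient conditions of Bracci, Gallardo-Guti\'errez and Yakubovich are not necessary, which answers their question. We also correct their description of weak-star completeness in $H^\infty$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Approximation in the mean is sensitive to the metric features of a domain, and not only to its topology. For instance, Akeroyd \cite{Ak1,Ak2} found crescents and slit discs whose Hardy spaces $H^p$ are spanned by the polynomials, although Sarason's theorem \cite{Sa} excludes weak-star density in $H^\infty$ for such domains. Similar effects occur in weighted approximation; see Brennan's survey \cite{Br}. In this paper we study this phenomenon for approximation by the eigenfunctions of a holomorphic flow.

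Let $(\varphi_t)_{t\ge0}$ be a non-elliptic continuous semigroup of holomorphic self-maps of the unit disc $\D$. Its Koenigs function $h$ is univalent and satisfies $h\circ\varphi_t=h+t$. The Koenigs domain $\Om=h(\D)$ has the form
\[
\Om=\{x+iy:\ y\in I,\ x>\psi(y)\},
\]
where $I$ is an open interval and the \emph{defining function} $\psi:I\to[-\infty,\infty)$ is upper semicontinuous. We set $\psi=+\infty$ outside $I$. The eigenfunctions of the generator of $f\mapsto f\circ\varphi_t$ on $H^p(\D)$ are the multiples of those $e^{\lam h}$ which lie in $H^p(\D)$. The corresponding $\lam$ are called \emph{$p$-frequencies}. Following \cite{BGY}, we put
\[
\E_p(\Om):=\operatorname{span}\{e^{\lam z}: e^{\lam z}\in H^p(\Om)\},
\]
and we say that the frequencies are \emph{$p$-complete} if $\E_p(\Om)$ is dense in $H^p(\Om)$.

The set of frequencies has been investigated by Betsakos \cite{Be} and, more recently, in \cite{GG,KTZ}. Completeness was studied by Bracci, Gallardo-Guti\'errez and Yakubovich \cite{BGY}. They proved $p$-completeness when $\Int(\overline\Om)=\Om$, the set $\C\setminus\overline\Om$ is connected (or has two components, if $\Om$ lies in a strip), and $\Om$ is contained in a half-plane or in a suitable logarithmic perturbation of one. They also found two obstructions, and they asked whether their topological conditions are necessary for $p<\infty$. We are not aware of any later progress on this question.

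We give a necessary and sufficient condition which applies to every Koenigs domain. Let $z_0=h(0)$, and let
\[
k(z):=\log\frac{1+|h^{-1}(z)|}{1-|h^{-1}(z)|}\quad(z\in\Om),\qquad k(z):=+\infty\quad(z\notin\Om),
\]
be the hyperbolic distance from $z_0$. Let $k_c:\C\to[0,+\infty]$ be the convex minorant of $k$, that is, the supremum of the real affine functions which do not exceed $k$. A \emph{trap} for $\Om$ is a pair $(V,P)$, where $V\subseteq\C$ is a domain \emph{not contained in $\Om$} and $P$ is a harmonic function in $V$ such that
\[
P\ge k_c\ \text{ in }V,\qquad \liminf_{z\to\zeta}P(z)\ge k(\zeta)\ \text{ for all }\zeta\in\partial V .
\]
Closures and boundaries are always taken in $\C$. The existence of a trap does not depend on the base point $z_0$. We write $\omega_V$ for the harmonic measure of $V$ at any one of its points. Our main result is the following.

\begin{theorem}\label{T:main}
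Let $\Om$ be the Koenigs domain of a non-elliptic semigroup in $\D$. The following are equivalent:
\begin{enumerate}
\item the frequencies are $p$-complete for some $p\in[1,\infty)$,
\item the frequencies are $p$-complete for every $p\in[1,\infty)$,
\item there is no trap for $\Om$.
\end{enumerate}
If the semigroup is hyperbolic and $\mathbb S$ is a horizontal strip containing $\Om$, they are also equivalent to:
\begin{enumerate}
\item[(4)] $\int_{\partial V}k\,d\omega_V=\infty$ for every domain $V\subseteq\mathbb S$ not contained in $\Om$.
\end{enumerate}
\end{theorem}

When (1) and (2) hold we simply say that $\Om$ is \emph{complete}. Condition (3) is potential-theoretic. For two large classes of domains we replace it by a test on $\psi$.

For $x\in\R$, consider the closed set $E_x:=\{y\in\R:\psi(y)\ge x\}$. For $y\in E_x$ and $t>0$, let $N_x(y,t)$ be the component of $\{s\in\R:\dist(s,E_x)<t\}$ which contains $y$, and let $|N_x(y,t)|$ be its length. Define
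\[
\Delta(x,y):=\lim_{\tau\to0^+}\ \sup\Big\{\int_0^\tau|N_x(y',t)|\,\frac{dt}t:\ y'\in E_x,\ |y'-y|<\tau\Big\}\in[0,+\infty].
\]

\begin{theorem}\label{T:comb}
Let $\Om$ be a Koenigs domain with defining function $\psi$. If $\Om$ is complete, then
\begin{equation}\label{E:Delta}
\Delta(x,y)\ge\pi\,(\psi(y)-x)\qquad\text{for all }y\in I\text{ and }x<\psi(y).
\end{equation}
Conversely, \eqref{E:Delta} implies that $\Om$ is complete, provided that:
\begin{itemize}
\item[(a)] there is $\lam\ne0$ such that $\limsup_{\Om\ni z\to\infty}\Re(\lam z)/\log|z|\le0$,
\item[(b)] $\C\setminus\overline\Om$ is connected, and no horizontal line contained in $\overline\Om$ meets $\Int(\overline\Om)\setminus\Om$.
\end{itemize}
\end{theorem}

Hypothesis (a) holds if $\Om$ lies in a half-plane, and (b) holds if $\psi$ is bounded below on bounded sets. Thus \eqref{E:Delta} characterizes completeness for all semigroups of zero hyperbolic step whose Koenigs domain lies in a half-plane, which is the setting of \cite[Theorem 1.3]{BGY}. Theorem~\ref{T:comb} also contains the completeness statement of \cite[Theorem 1.4]{BGY}; see Remark~\ref{R:log}.

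As an illustration, let $\psi$ be the characteristic function of a symmetric Cantor set, with intervals of length $d_n$ and gaps of decreasing length $\ell_n$ at step $n$. Then $\Int(\overline\Om)\neq\Om$, and $\Om$ is complete exactly when $\sum d_n\log(1/\ell_n)=\infty$. This answers the question of \cite{BGY} in the negative for each of the three types of non-elliptic semigroups (Example~\ref{X:Cantor}).

The second test shows how far a complete domain can stick out of a half-plane.

\begin{theorem}\label{T:Lip}
Let $\Om$ be a Koenigs domain whose defining function $\psi:\R\to\R$ is Lipschitz. For $m\in\R$, let
\[
\beta(m):=\liminf_{|y|\to\infty}\frac{\psi(y)-my}{\log|y|}.
\]
Then $\Om$ is complete if and only if there is $m\in\R$ such that either $\beta(m)\ge0$, or
\[
\beta(m)>-\infty\quad\text{and}\quad\int_\R\frac{(\psi(y)-my)^+}{1+y^2}\,dy=\infty .
\]
\end{theorem}

In particular, a bounded interval of frequencies can be complete (Example~\ref{X:saw}).

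Finally, we return to $p=\infty$. Theorems 1.1 and 1.2 of \cite{BGY} assert that weak-star completeness limits the number of components of $\C\setminus\overline\Om$. (All our references are to the arXiv version of \cite{BGY}.) Example~\ref{X:weak} shows that this implication fails: it matters from which side $\Om$ approaches a horizontal line. We call $a\in\R$ a \emph{floor} if
\[
\liminf_{y\to a^+}\psi(y)=-\infty\quad\text{or}\quad\lim_{y\to a^-}\psi(y)=-\infty,
\]
and a \emph{ceiling} if the same holds with $a^+$ and $a^-$ interchanged. We also count $-\infty$ as a floor if $\inf I=-\infty$, and $+\infty$ as a ceiling if $\sup I=+\infty$.

\begin{theorem}\label{T:weak}
Let $\Om$ be a Koenigs domain. Then $\E_\infty(\Om)$ is weak-star dense in $H^\infty(\Om)$ if and only if the following three conditions hold:
\begin{enumerate}
\item $\Om$ is contained in a half-plane,
\item $\Int(\overline\Om)=\Om$,
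\item $\{a<\Im z<b\}\subseteq\Om$ whenever $a$ is a floor, $b>a$ is a ceiling, and at least one of them is finite.
\end{enumerate}
\end{theorem}

The proofs for $p<\infty$ rest on Proposition~\ref{P:F}. We average a functional annihilating $\E_p(\Om)$ along the flow, and we show that the result is given by an area density which decays exponentially with $k$. Its Cauchy transform $F$ is continuous and almost holomorphic, and it decays exponentially with $k_c$. A component of $\{|F|>e^{-\eps k}\}$ then carries a trap. The explicit tests come from finding out where $F$ is forced to vanish.

Several of the tools have a history. Almost holomorphic Cauchy transforms are used in weighted approximation in \cite{Br}. The correction of such a function to a holomorphic one, on the set where it is large compared with its $\bar\partial$-derivative, is Volberg's method \cite{Vo,BV}. The cut-off argument in Proposition~\ref{P:F} is of the kind used by Bers \cite{Bers}. The two halves of Theorem~\ref{T:comb} are modelled on the Carleman--Domar proof of the $\log\log$ theorem \cite{Do} and on Beurling's quasi-analyticity arguments \cite{Beu}. The integral in Theorem~\ref{T:Lip} is familiar from the angular derivative problem \cite{Bu}. Theorem~\ref{T:weak} is deduced from Sarason's theorem, following the strategy of \cite{BGY}.

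The paper is organized as follows. Section~\ref{S:prel} collects standard facts. Section~\ref{S:F} constructs the function $F$, and Section~\ref{S:comb} contains the estimates for combs. Theorems~\ref{T:main}--\ref{T:Lip} are proved in Section~\ref{S:proofs}, and Theorem~\ref{T:weak} in Section~\ref{S:weak}. Section~\ref{S:ex} is devoted to examples.

\section{Preliminaries}\label{S:prel}

We write $\C_+=\{\Re z>0\}$, and $dA$ for area measure. The letters $c,C$ denote positive constants, which may change from line to line unless they have been explicitly fixed.

\subsection{Koenigs domains and hyperbolic distance}
The Koenigs domains are the domains $\Om\ne\C$ such that $\Om+t\subseteq\Om$ for all $t\ge0$. Both $\C\setminus\Om$ and $\C\setminus\overline\Om$ are then invariant under translations to the left. The semigroup is hyperbolic, parabolic of positive step, or parabolic of zero step according as $I$ is bounded, a half-line, or $\R$; see \cite{BCD}.

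Let $\delta(z)=\dist(z,\C\setminus\Om)$. By Koebe's theorems \cite{Pom}, the density of the hyperbolic metric of $\Om$ lies between $1/(2\delta)$ and $2/\delta$, and
\begin{equation}\label{E:Koebe}
k(z)\ge\tfrac12\log(1+|z|)-C .
\end{equation}
The function $k:\C\to[0,+\infty]$ is continuous.

\subsection{Hardy spaces and frequencies}
We refer to \cite{Du} for Hardy spaces. Let $\mu_r$ be the image under $h$ of normalized arc length on $\{|\zeta|=r\}$. The norm of $H^p(\Om)$ is given by $\|f\|_p^p=\sup_{r<1}\int|f|^pd\mu_r$. The space $H^\infty(\Om)$ is dense in $H^p(\Om)$, and the translations $f\mapsto f(\cdot+t)$, $t\ge0$, form a strongly continuous semigroup there \cite{BP}.

Evaluation at $z\in\Om$ has norm $(1-|h^{-1}(z)|^2)^{-1/p}$. Hence
\begin{equation}\label{E:point}
p\log|f|\le k\qquad\text{if }\|f\|_p\le1 .
\end{equation}
Since this norm tends to infinity at $\partial\Om$, we also have:

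\begin{lemma}\label{L:bpe}
If $\{f\in\E_p(\Om):\|f\|_p\le1\}$ is uniformly bounded in a neighbourhood of some point of $\partial\Om$, then the frequencies are not $p$-complete.
\end{lemma}

Let $\Lambda$ be the set of $\lam\in\C$ for which $\Re(\lam z)-k(z)$ is bounded above. If $\lam$ is a $p$-frequency, then $p\lam\in\Lambda$ by \eqref{E:point}, so that $p\Re(\lam z)\le k_c(z)+C$. Therefore each $f\in\E_p(\Om)$ satisfies
\begin{equation}\label{E:growth}
p\log|f|\le k_c+C_f\quad\text{in }\C .
\end{equation}

\subsection{Potential theory and Cauchy transforms}
We use the extended maximum principle \cite[Theorem 3.6.9]{Ra}. Let $u$ be subharmonic and bounded above in a domain $V\subseteq\C$. If $\partial V$ is polar, then $u$ is constant. If $\partial V$ is not polar and $\limsup u\le0$ on $\partial V$ outside a polar set, then $u\le0$.

Consider a rectangle with vertical sides of length $\ell$. Comparison with a half-strip shows that the harmonic measure of one vertical side, at a point at distance $s$ from it, is at most
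\begin{equation}\label{E:rect}
2e^{-\pi s/\ell}.
\end{equation}

For $g\in L^1(\C)\cap L^3(\C)$, let $\Ca g(w)=\frac1\pi\int\frac{g(z)}{w-z}\,dA(z)$. This function is continuous, belongs to $W^{1,3}_{\rm loc}$, and satisfies
\begin{equation}\label{E:Cauchy}
\bar\partial\,\Ca g=g,\qquad\|\Ca g\|_\infty\le C(\|g\|_{L^1}+\|g\|_{L^3}).
\end{equation}

\section{Functionals which annihilate the exponentials}\label{S:F}

In this section we prove the following result.

\begin{proposition}\label{P:F}
Suppose that the frequencies of $\Om$ are not $p$-complete for some $p\in[1,\infty)$. Then there are $\eps>0$ and a function $g$, vanishing outside $\Om$, with $ge^{\eps k}\in L^1(\Om)\cap L^3(\Om)$, such that $F=\Ca g$ satisfies:
\begin{enumerate}
\item $|F|\le\frac12e^{-\eps k_c}$ in $\C$,
\item $F$ does not vanish identically on $\C\setminus\Om$.
\end{enumerate}
\end{proposition}

\subsection{Averaging along the flow}
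Fix $0<\eta<\min\{\frac12,\delta(z_0)\}$ and a smooth function $\chi\ge0$ with support in $(3\eta,4\eta)$ and integral $1$. Constants in this subsection may depend on $\Om$, $\eta$ and $\chi$. Put
\[
Sf(z):=\int\chi(t)f(z+t)\,dt,\qquad z\in\Om .
\]

Consider the components of the sets $\Om\cap\{\Re z=n\eta\}$, $n\in\Z$. Keep those of length at most $\eta$, and cut each of the others into segments with lengths in $[\eta/2,\eta]$. We obtain a countable family of disjoint vertical segments $J$. Let $\ell_J$ be the length of $J$, let $c_J$ be the midpoint of $J+\eta$, and put
\[
\Om_J:=\Om\cap\big(J-[\eta,2\eta)\big),\qquad Q_J:=J+[\eta,3\eta],\qquad\kappa_J:=k(c_J)+\frac1{\ell_J}.
\]
The sets $\Om_J$ form a partition of $\Om$, and $\Om_J+[3\eta,4\eta]\subseteq Q_J\subset\Om$. Define $\kappa(z)=\kappa_J$ for $z\in\Om_J$.

For $w\in Q_J$, let $d(w)$ be the distance from $w$ to the horizontal sides of $Q_J$. Since $J+[0,\infty)\subseteq\Om$, we have $\delta(w)\ge d(w)$. Joining $c_J$ to $w$ by a horizontal segment followed by a vertical one, we see that the hyperbolic distance between these points is at most
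\begin{equation}\label{E:QJ}
\frac4{\ell_J}+2\log\frac{\ell_J}{2d(w)} .
\end{equation}

\begin{lemma}\label{L:exp}
There is $\alpha>0$ such that $\sup_{r<1}\int e^{\alpha\kappa}\,d\mu_r<\infty$.
\end{lemma}

\begin{proof}
We prove two estimates, uniform in $r$ and $J$. The first is
\begin{equation}\label{E:first}
\mu_r(\Om_J)\le C\exp\Big(-\frac{\pi\eta}{2\ell_J}\Big).
\end{equation}
We may assume $\ell_J<\eta/2$. Then $J$ is a whole component, so the horizontal sides of the half-strip $J-[0,\infty)$ lie outside $\Om$. This half-strip does not contain $z_0$, because $\delta(z_0)>\eta$. Let $v$ be the harmonic measure of $\Om_J\cap\partial h(r\D)$ in $h(r\D)$. In the intersection of $h(r\D)$ with the rectangle $J-(0,\eta)$, the function $v$ is at most the harmonic measure of the two vertical sides of the rectangle. By \eqref{E:rect}, $v\le4e^{-\pi\eta/(2\ell_J)}$ on $h(r\D)\cap(J-\eta/2)$. The segment $J-\eta/2$ separates $z_0$ from $\Om_J$ in $\Om$. By the maximum principle, $\mu_r(\Om_J)=v(z_0)$ obeys the same bound.

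The second estimate is
\begin{equation}\label{E:second}
\mu_r(\Om_J)\le C\exp\Big(-\frac{k(c_J)}2+\frac2{\ell_J}\Big).
\end{equation}
Let $\Psi$ map $\Om$ conformally onto $\C_+$, with $\Psi(z_0)=1$ and $\Psi(c_J)=e^{k(c_J)}$. The function $\log|\Psi|$ is $1$-Lipschitz for the hyperbolic distance. By \eqref{E:QJ}, it is at least $k(c_J)-4/\ell_J$ on the horizontal midline of $Q_J$. Given $z=x+iy\in\Om_J$, put
\[
M(s)=\int\chi(t)\log|\Psi(x+t+is)|\,dt,\qquad s\in\Im J .
\]
The Cauchy--Riemann equations give $M'(s)=\int\chi'(t)\arg\Psi(x+t+is)\,dt$, so $|M'|\le C$. Hence $M(y)\ge k(c_J)-4/\ell_J-C$.

Now $U=S(\Re\Psi^{1/2})$ is positive and harmonic in $\Om$, and $U(z_0)\le C$ because $|\Psi|\le e^k$. Since $\Re\Psi^{1/2}\ge|\Psi|^{1/2}/\sqrt2$, Jensen's inequality gives $U(z)\ge e^{M(y)/2}/\sqrt2$. As $\int U\,d\mu_r=U(z_0)$, we obtain \eqref{E:second}.

Take a geometric mean of the two estimates, with a small weight on the second. This gives a fixed $\gamma>0$ such that
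\[
\mu_r(\Om_J)\le Ce^{-2\gamma\kappa_J}\le C\ell_Je^{-\gamma\kappa_J}.
\]
Therefore
\[
\int\frac{e^{\gamma\kappa}\,d\mu_r}{(1+|z|)^3}\le C\sum_J\frac{\ell_J}{(1+|c_J|)^3}\le C\sum_{n\in\Z}\int_\R\frac{dy}{(1+|n\eta+iy|)^3}<\infty .
\]
Univalent functions belong to $H^{1/3}(\D)$ \cite[Theorem 3.16]{Du}, so $\int(1+|z|)^{1/3}d\mu_r\le C$. H\"older's inequality with exponents $10$ and $10/9$ proves the lemma with $\alpha=\gamma/10$.
\end{proof}

\begin{lemma}\label{L:rep}
Let $1\le p<\infty$ and let $L$ be a bounded linear functional on $H^p(\Om)$. There are $\eps>0$ and $g$, with $ge^{\eps k}\in L^1(\Om)\cap L^3(\Om)$, such that
\[
Sf\in H^p(\Om)\qquad\text{and}\qquad L(Sf)=\int_\Om fg\,dA
\]
for every holomorphic $f$ in $\Om$ for which $fe^{-\eps k}$ is bounded.
\end{lemma}

\begin{proof}
Let $f$ be holomorphic in $\Om$ and $z=x+iy\in\Om_J$. For $s\in\Im J$, the function $G(s)=\int\chi(t)f(x+t+is)\,dt$ has derivative $-i\int\chi'(t)f(x+t+is)\,dt$. Hence
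\begin{equation}\label{E:Sob}
|Sf(z)|\le\frac1{\ell_J}\int_{\Im J}|G|\,ds+\int_{\Im J}|G'|\,ds\le\frac C{\ell_J}\int_{Q_J}|f|\,dA .
\end{equation}
Let $\eps=\min\{1/24,\alpha/(9p)\}$. By \eqref{E:QJ},
\[
\int_{Q_J}e^{6\eps k}\,dA\le e^{24\eps\kappa_J}\int_{Q_J}\Big(\frac{\ell_J}{2d(w)}\Big)^{1/2}dA(w)\le Ce^{24\eps\kappa_J}.
\]
Also $1/\ell_J\le Ce^{\eps\kappa_J}$, and $Q_J$ has area less than $1$. Thus the norm of $\ell_J^{-1}e^{2\eps k}$ in $L^s(Q_J)$ is at most $Ce^{9\eps\kappa_J}$ for $1\le s\le3$.

Fix $n>4/\eps$, so that $e^{-\eps k}\in L^n(\Om)$ by \eqref{E:Koebe}. Let $Y=L^{3/2}(\Om)+L^n(\Om)$. Its dual is $L^3(\Om)\cap L^{n'}(\Om)$, where $n'=n/(n-1)$. By \eqref{E:Sob} and H\"older's inequality, $|Sf|\le Ce^{9\eps\kappa}\|fe^{-2\eps k}\|_Y$ in $\Om$. Lemma~\ref{L:exp} then gives
\[
\|Sf\|_p\le C\|fe^{-2\eps k}\|_Y .
\]
By the Hahn--Banach theorem, there is $g_0\in L^3\cap L^{n'}$ such that $L(Sf)=\int fe^{-2\eps k}g_0\,dA$ whenever $f$ is holomorphic and $fe^{-2\eps k}\in Y$. Since $e^{-\eps k}\in L^n\cap L^\infty$, the function $g=e^{-2\eps k}g_0$ has the required properties.
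\end{proof}

\subsection{The Cauchy transform of the averaged functional}

\begin{proof}[Proof of Proposition~\ref{P:F}]
Choose a bounded functional $L$ on $H^p(\Om)$ which annihilates $\E_p(\Om)$, and $f_0\in H^\infty(\Om)$ with $L(f_0)\ne0$. By strong continuity, we can fix $\eta$ so small that $L(Sf_0)\ne0$. Take $\eps$ and $g$ from Lemma~\ref{L:rep}, extend $g$ by zero, and let $F=\Ca g$.

Suppose that $\Re(\lam z)+a\le k(z)$ for all $z$, and let $0\le s\le1$. Lemma~\ref{L:rep} applies to $e^{s\eps\lam z}$. The function $S(e^{s\eps\lam z})$ is a constant multiple of $e^{s\eps\lam z}$ and belongs to $H^p(\Om)$, so it belongs to $\E_p(\Om)$. Therefore $\int e^{s\eps\lam z}g\,dA=0$. In particular $\int g\,dA=0$. From the identity
\[
\frac{e^{\eps\lam w}-e^{\eps\lam z}}{w-z}=\eps\lam\int_0^1e^{s\eps\lam z}e^{(1-s)\eps\lam w}\,ds
\]
and Fubini's theorem we get
\[
e^{\eps(\lam w+a)}F(w)=\Ca\big(e^{\eps(\lam z+a)}g\big)(w).
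\]
By \eqref{E:Cauchy}, the right-hand side is bounded by a constant independent of $w$, $\lam$ and $a$. Taking the supremum over $\lam$ and $a$ gives $|F|\le Ce^{-\eps k_c}$. After multiplying $L$ and $g$ by a small constant, we have (1).

Suppose that (2) fails. Let $\xi_R$ be a smooth cut-off function, equal to $1$ for $|w|\le R$ and to $0$ for $|w|\ge2R$, with $0\le\xi_R\le1$ and $|\nabla\xi_R|\le C/R$. The function $\xi_RF$ is continuous, belongs to $W^{1,3}$, and vanishes outside the bounded open set $O=\Om\cap\{|w|<3R\}$. Hence it belongs to $W^{1,3}_0(O)$, and so $\int_Of_0\,\bar\partial(\xi_RF)\,dA=0$. Using $\int g\,dA=0$, we obtain
\begin{align*}
\Big|\int_\Om\xi_Rf_0g\,dA\Big|&\le\frac CR\int_{|w|<2R}|F|\,dA\\
&\le C\int|g(z)|\bigg(\frac1R\int_{|w|<2R}\Big|\frac1{w-z}-\frac1w\Big|\,dA(w)\bigg)dA(z).
\end{align*}
The expression in parentheses is at most $8\pi$, and for each $z$ it tends to $0$ as $R\to\infty$. By dominated convergence, $L(Sf_0)=\int f_0g\,dA=0$, a contradiction.
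\end{proof}

\section{Combs in Koenigs domains}\label{S:comb}

In this section we prove the two estimates behind \eqref{E:Delta}. Both use a geometric sequence of scales with a large ratio $q$. Each step loses an absolute constant, which is negligible compared with $\log q$. This is why the two estimates give the same constant $\pi$.

\subsection{Bounded point evaluations}

\begin{proposition}\label{P:nec}
Suppose that $y_0\in I$, $x<\psi(y_0)$ and $\Delta(x,y_0)<\pi(\psi(y_0)-x)$. Then the subharmonic functions $u$ in $\C$ with $u\le k$ are uniformly bounded above in a neighbourhood of $\psi(y_0)+iy_0$.
\end{proposition}

\begin{proof}
Choose positive $\eta$, $\tau$ and $D<\pi(\psi(y_0)-x-2\eta)$ such that $[y_0-\tau,y_0+\tau]\subset I$ and
\[
\int_0^\tau|N_x(y,t)|\,\frac{dt}t\le D\qquad\text{for }y\in E_x,\ |y-y_0|<\tau .
\]
In particular, $|N_x(y_0,t)|\to0$ as $t\to0$. Let $X$ be larger than the maximum of $\psi$ on $[y_0-\tau,y_0+\tau]$. There is $B>0$ such that, for $t\le\eta$ and $|y-y_0|\le\tau$,
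\begin{equation}\label{E:wall}
k(a+iy)\le\frac Bt\quad\text{if }a=X,\text{ or if }x+\eta\le a\le X\text{ and }\dist(y,E_x)\ge t .
\end{equation}
Indeed, the first case concerns a compact subset of $\Om$, and in the second case $\delta\ge t$ on $[a,X]+iy$.

Take $q>1$ large, and then $t_0<\min\{\eta,\tau\}$ small, so that $N_0:=N_x(y_0,t_0)$ lies in $(y_0-\tau,y_0+\tau)$ and
\begin{equation}\label{E:room}
\frac{\log4q}\pi\Big(|N_0|+\frac D{\log q}\Big)<\psi(y_0)-x-2\eta .
\end{equation}
Put $t_j=t_0q^{-j}$. We claim that $u\le2B/t_0$ in $(\psi(y_0)-\eta,X)+iN_0$.

Suppose that this fails at $a_0+ib_0$. We construct points $a_j+ib_j$, and components $N_0\supseteq N_1\supseteq\cdots$ of the $t_j$-neighbourhoods of $E_x$, such that
\[
b_j\in N_j,\qquad u(a_j+ib_j)>\frac{2B}{t_j},\qquad a_{j+1}=a_j-\frac{|N_j|}\pi\log4q .
\]
Assume that $a_j$, $b_j$ and $N_j$ have been found for $j\le n$, and pick $y\in N_n\cap E_x$. For $1\le j\le n$ and $t\in[t_j,t_{j-1}]$ we have $|N_j|\le|N_x(y,t)|$. Hence $\sum_{j=1}^n|N_j|\le D/\log q$, and \eqref{E:room} gives $a_{n+1}>x+\eta$.

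By \eqref{E:wall}, $u\le B/t_n$ on the top, bottom and right sides of the rectangle $(a_{n+1},X)+iN_n$. Let $M$ be the maximum of $u^+$ on its closed left side, attained at $a_{n+1}+ib_{n+1}$. By \eqref{E:rect},
\[
\frac{2B}{t_n}<\frac B{t_n}+\frac{2M}{4q},\qquad\text{so}\qquad M>\frac{2B}{t_{n+1}} .
\]
Now \eqref{E:wall} shows that $\dist(b_{n+1},E_x)<t_{n+1}$, which determines $N_{n+1}\subseteq N_n$. This completes the construction.

The points $a_j+ib_j$ stay in a compact set, and $u$ is unbounded above on them. This is impossible.
\end{proof}

\subsection{Propagation of zeros}

\begin{lemma}\label{L:strip}
There is an absolute constant $c_0\in(0,1)$ with the following property. Let $T$ be a compact interval with $|T|>0$ and midpoint $b'$. Let $v\ge0$ be lower semicontinuous on $(-\infty,X]+iT$, and superharmonic (or identically $+\infty$) in its interior. Suppose that $v\ge M$ on $(-\infty,a]+ib$ for some $b\in T$. If $\sigma\ge0$ and $a+\sigma\le X-|T|$, then
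\[
v\ge c_0Me^{-\pi\sigma/|T|}\quad\text{on }(-\infty,a+\sigma]+ib' .
\]
\end{lemma}

\begin{proof}
We may assume $T=[0,\pi]$ and $a=0$. In the rectangles $(-\pi,0)+i(0,b)$ and $(-\pi,0)+i(b,\pi)$, one of which may be empty, the minimum principle bounds $v(x+iy)$ below by
\[
M|\sin x|\frac{\sinh y}{\sinh b}\qquad\text{and}\qquad M|\sin x|\frac{\sinh(\pi-y)}{\sinh(\pi-b)},
\]
respectively. Hence $v(x+iy)\ge M\sin y/\sinh\pi$ for $x=-\pi/2$. By translation, the same holds for all $x\le-\pi/2$. For $-\pi/2\le x\le X$, the minimum principle now gives
\[
v(x+iy)\ge\frac{M\sin y}{\sinh\pi}\cdot\frac{\sinh(X-x)}{\sinh(X+\pi/2)} .
\]
If $x\le X-\pi$, the last quotient is at least $(1-e^{-2\pi})e^{-x-\pi/2}$.
\end{proof}

Let $F=\Ca g$ be as in Proposition~\ref{P:F}. Define
\begin{equation}\label{E:phi}
\phi(y):=\sup\{a\in\R: F=0\text{ on }(-\infty,a]+iy\}\in[-\infty,+\infty].
\end{equation}

\begin{proposition}\label{P:suff}
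Assume that $F=0$ on $\C\setminus\overline\Om$. Let $y\in I$, $-\infty<\phi(y)<x<\psi(y)$ and $0<s<\Delta(x,y)/\pi$. Then every neighbourhood of $y$ contains a point $y'\in E_x$ with $\phi(y')\le\phi(y)-s$.
\end{proposition}

\begin{proof}
First note that $|N_x(y,t)|\to0$ as $t\to0$. Otherwise $y$ would belong to a non-degenerate interval $T\subseteq E_x$. The interior of $(-\infty,x]+iT$ would miss $\overline\Om$, and we would get $\phi(y)\ge x$.

Fix $\eta>0$ with $\phi(y)+3\eta<x$ and $\pi(s+2\eta)<\Delta(x,y)$. Put $\gamma=\eps\eta/4$. Fix $q>4/c_0$ so large that
\begin{equation}\label{E:q}
\frac{\log(c_0q/4)}{\log q}\,(s+2\eta)>s+\eta .
\end{equation}

\emph{Step 1: one scale.} Let $N$ be a component of the $t$-neighbourhood of $E_x$ with $|N|<\eta$, and let $T$ be the convex hull of $N\cap E_x$. This is a compact interval of length $|N|-2t$; let $b'$ be its midpoint. Suppose that
\[
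b\in T,\qquad0\le\sigma\le\frac{|T|}\pi\log\frac{c_0q}4,\qquad a+\sigma\le x-2\eta .
\]
We claim that, for $t$ below a threshold independent of $N,a,b,\sigma$,
\begin{multline}\label{E:step}
|F|\le e^{-\gamma/t}\text{ on }(-\infty,a]+ib\\
\Longrightarrow\quad|F|\le e^{-\gamma/(qt)}\text{ on }(-\infty,a+\sigma]+ib' .
\end{multline}

We may assume $|T|>0$. The horizontal sides of the half-strip $\Sigma=(-\infty,x]+iT$ lie outside $\Om$, and $\delta<t$ in $\Sigma$. In particular $z_0\notin\Sigma$ for small $t$. Let $\Pi=(-\infty,x-\eta]+iT$. A curve in $\Om$ from $\Pi$ to $z_0$ has length at least $\eta$ inside $\Sigma$, so $k\ge\eta/(2t)$ on $\Pi$. By \eqref{E:Cauchy}, the function $R=\Ca(g\mathbf 1_\Pi)$ satisfies
\[
|R|\le Ce^{-2\gamma/t}\le e^{-\gamma/t}\le\tfrac12
\]
for small $t$. The function $F-R$ is continuous, is holomorphic in the interior of $\Pi$, and has modulus at most $1$. On $(-\infty,a]+ib$ we have
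\[
v:=-\log|F-R|\ge\frac\gamma t-\log2\ge\frac\gamma{2t}.
\]
By Lemma~\ref{L:strip}, $v\ge2\gamma/(qt)$ on $(-\infty,a+\sigma]+ib'$. There
$|F|\le e^{-2\gamma/(qt)}+e^{-\gamma/t}\le e^{-\gamma/(qt)}$
for small $t$. This proves \eqref{E:step}.

\emph{Step 2: iteration.} Suppose that $\phi(y')>\phi(y)-s$ for all $y'\in E_x$ close to $y$. Let $\tau>0$ be small and put $t_j=\tau q^{-j}$. Choose $y'\in E_x$ with $|y'-y|<\tau$ and
\[
\pi(s+2\eta)<\int_0^\tau|N_x(y',t)|\,\frac{dt}t\le\log q\sum_{j\ge0}|N_x(y',t_j)| .
\]
Let $T_j$ be the convex hull of $N_x(y',t_j)\cap E_x$. These intervals decrease, contain $y'$, and lie in $N_x(y',\tau)=N_x(y,\tau)$. Moreover,
\[
\sum_{j\ge0}|T_j|\ge\frac{\pi(s+2\eta)}{\log q}-4\tau .
\]
By \eqref{E:q}, for small $\tau$ there are $n$ and $\sigma_0,\dots,\sigma_n$ such that
\[
0\le\sigma_j\le\frac{|T_j|}\pi\log\frac{c_0q}4,\qquad\sigma_0+\dots+\sigma_n=s+\eta .
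\]
By assumption, $F=0$ on $(-\infty,\phi(y)-s]+iy'$. Starting from this half-line, apply \eqref{E:step} with $(t,T,\sigma)=(t_j,T_j,\sigma_j)$ for $j=n,n-1,\dots,0$. This is allowed because $\phi(y)+\eta<x-2\eta$. We obtain $b_\tau\in N_x(y,\tau)$ such that
\[
|F|\le e^{-\gamma/(q\tau)}\quad\text{on }(-\infty,\phi(y)+\eta]+ib_\tau .
\]
As $\tau\to0$ we have $b_\tau\to y$. By continuity, $F=0$ on $(-\infty,\phi(y)+\eta]+iy$, contrary to \eqref{E:phi}.
\end{proof}

\section{Proof of Theorem~\ref{T:main}, Theorem~\ref{T:comb} and Theorem~\ref{T:Lip}}\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Clearly (2) implies (1).

\emph{(3) implies (2).} Suppose that (2) fails, and take $\eps,g,F$ from Proposition~\ref{P:F}. The open set $\{|F|>e^{-\eps k}\}$ contains a point outside $\Om$. Let $V$ be the component containing such a point. In $V\cap\Om$ we have $|g/F|\le|g|e^{\eps k}$, so $R=\Ca(\mathbf 1_Vg/F)$ is bounded. Moreover, $\bar\partial(Fe^{-R})=0$ in $V$. Thus $Fe^{-R}$ is holomorphic and zero-free in $V$, and
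\[
P:=\frac1\eps\big(\|R\|_\infty-\log|Fe^{-R}|\big)
\]
is harmonic there. It satisfies $P\ge-\eps^{-1}\log|F|\ge k_c$. Since $F$ is continuous and $|F|=e^{-\eps k}$ on $\partial V$, the pair $(V,P)$ is a trap.

\emph{(1) implies (3).} Let $(V,P)$ be a trap and let $1\le p<\infty$. Suppose first that $\partial V$ is polar. Since $P\ge0$, it is constant. For $\lam\in\Lambda$, the function $\Re(\lam z)$ is then bounded above in $V$, hence constant. So $\Lambda=\{0\}$, and $\E_p(\Om)$ consists of the constants.

Now let $\partial V$ be non-polar, and let $f\in\E_p(\Om)$ with $\|f\|_p\le1$. The subharmonic function $p\log|f|-P$ is bounded above in $V$ by \eqref{E:growth}. By \eqref{E:point}, its upper limit at each point of $\partial V$ is at most $0$. Hence
\begin{equation}\label{E:bound}
|f|^p\le e^P\quad\text{in }V .
\end{equation}
The domain $V$ meets $\Om$. Otherwise $k=+\infty$ on $\partial V$, and the maximum principle would give $n-P\le0$ for every $n$. So $V$ contains a point of $\partial\Om$, and Lemma~\ref{L:bpe} shows that (1) fails.

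\emph{The hyperbolic case.} Here $k_c=+\infty$ outside $\overline{\mathbb S}$, so any trap $(V,P)$ has $V\subseteq\mathbb S$. By the maximum principle, $P$ majorizes the solution of the Dirichlet problem in $V$ with data $\min\{k,n\}$, for every $n$. Hence $\int k\,d\omega_V<\infty$. Thus (4) implies (3).

Conversely, suppose that (4) fails for some $V$. Then $V$ meets $\Om$, so it contains a point of $\partial\Om$. The function $P(w)=\int k\,d\omega_V(w,\cdot)$ is harmonic in $V$. For small $a>0$, the harmonic function $H(z)=\Re\cosh(az)$ is at least $\frac12\cosh(a\Re z)$ on $\overline{\mathbb S}$. Let $f\in\E_p(\Om)$ with $\|f\|_p\le1$, and let $\tau>0$. Then $p\log|f|-\tau H$ is bounded above on $\overline V$ and does not exceed $k$ there. It is therefore at most $P$ in $V$. Letting $\tau\to0$ gives \eqref{E:bound}, and (1) fails by Lemma~\ref{L:bpe}.
\end{proof}

In the next two proofs we use the following observation. Suppose that $\lam\ne0$, $B>0$, and $\Re(\lam z)\le B\log(2+|z|)$ in $\Om$. Then, for large $B'>0$,
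\begin{equation}\label{E:Theta}
\Theta(w):=\lam^{-1}\big(w+B\log(w+1)+B'\big)\quad\text{maps }\C_+\text{ into }\C\setminus\overline\Om .
\end{equation}
Indeed, $\Re(\lam\Theta(w))\ge B\log|w+1|+B'$, while $2+|\Theta(w)|\le C(1+B')|w+1|$ with $C$ independent of $B'$.

\begin{proof}[Proof of Theorem~\ref{T:comb}]
The necessity of \eqref{E:Delta} follows from Proposition~\ref{P:nec}, \eqref{E:point} and Lemma~\ref{L:bpe}.

Assume now (a), (b) and \eqref{E:Delta}, and suppose that $\Om$ is not complete. Take $F$ from Proposition~\ref{P:F}. It is holomorphic outside $\overline\Om$. By (a) and \eqref{E:Koebe}, $t\lam\in\Lambda$ for all $t>0$, so $e^{t\lam z}F(z)$ is bounded for all $t>0$. With $\Theta$ as in \eqref{E:Theta}, the function $e^{tw}F(\Theta(w))$ is bounded and holomorphic in $\C_+$. Its modulus is at most $1$ on the imaginary axis, hence also in $\C_+$. Letting $t\to\infty$ gives $F\circ\Theta=0$. Since $\C\setminus\overline\Om$ is connected, $F$ vanishes on this set, and so on its closure.

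Choose $x_0+iy_0\notin\Om$ at which $F\ne0$. This point lies in $\Int(\overline\Om)$, so $y_0\in I$, and $\phi(y_0)<x_0\le\psi(y_0)$. By (b), the line $\Im z=y_0$ meets $\C\setminus\overline\Om$. Therefore $\phi$ is bounded below on some open interval $I_0\subseteq I$ containing $y_0$. Fix $s>0$ such that
\[
W:=\{y\in I_0:\psi(y)>\phi(y)+s\}
\]
is not empty.

Let $y\in W$ and put $x=\psi(y)-s$. Then $x>\phi(y)$, and $\Delta(x,y)\ge\pi s$ by \eqref{E:Delta}. Choose $s'\in(s/2,s)$ with $x>\phi(y)+s-s'$. Proposition~\ref{P:suff} gives $y'\in I_0\cap E_x$ with $\phi(y')\le\phi(y)-s'$. Then $\psi(y')\ge x>\phi(y')+s$, so $y'\in W$. Thus for each $y\in W$ there is $y'\in W$ with $\phi(y')<\phi(y)-s/2$. This contradicts the lower bound for $\phi$ on $I_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Lip}]
Since $\psi$ is Lipschitz, $\delta(x+iy)\ge c(x-\psi(y))$ in $\Om$. From a point $z=x+iy$ with $x\ge\psi(y)+1$, move to the right by a large multiple of $2+|z|$, then vertically to the real axis, and then along this axis to $\psi(0)+1$. This path shows that
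\begin{equation}\label{E:Lipk}
k(z)\le C\log(2+|z|)\qquad\text{if }x\ge\psi(y)+1 .
\end{equation}
This region contains a sector around a half-line of the positive axis. Hence every non-zero $\lam\in\Lambda$ has $\Re\lam<0$, and so $\lam=t\lam_m$ with $t>0$ and $\lam_m:=-1-im$. Put $u_m(z)=\Re(\lam_mz)=my-x$. By \eqref{E:Koebe} and \eqref{E:Lipk},
\begin{equation}\label{E:beta}
\beta(m)>-\frac1{2t}\quad\Longrightarrow\quad t\lam_m\in\Lambda\quad\Longrightarrow\quad\beta(m)\ge-\frac Ct ,
\end{equation}
where $C$ does not depend on $t$.

If $\beta\equiv-\infty$, then $\Lambda=\{0\}$ and $\Om$ is not complete. If $\beta(m)\ge0$ for some $m$, then Theorem~\ref{T:comb} applies with $\lam=\lam_m$. By continuity of $\psi$, we have $\Delta(x,y)=\infty$ for $x<\psi(y)$, so $\Om$ is complete. If $\beta>-\infty$ at two points, then $\beta=+\infty$ between them.

There remains the case in which $\beta(m)\in(-\infty,0)$ for one $m$, and $\beta=-\infty$ elsewhere. By \eqref{E:beta}, $\Lambda$ is then a bounded non-degenerate segment of the ray $[0,\infty)\lam_m$. Since $k(z_0)=0$, it follows that
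\begin{equation}\label{E:kc}
c\,u_m^+-C\le k_c\le C\,u_m^++C .
\end{equation}
Put $d(y)=(\psi(y)-my)^+$. We must show that $\Om$ fails to be complete exactly when $\int d(y)(1+y^2)^{-1}dy<\infty$.

\emph{Suppose that the integral converges.} Let $H=\{u_m>0\}$ and $V'=\{x<my+d(y)+1\}$. Map $V'$ conformally onto $\C_+$ by $\Phi$, with $\Phi(\infty)=\infty$. For $r\ge r_0$, with $r_0$ large, let $r\vartheta(r)$ be the length of the arc of $V'\cap\{|z|=r\}$ which contains the semicircle in $H$. This arc separates $0$ from $\infty$ in $V'$, and
\[
\int_{r_0}^\infty(\vartheta(r)-\pi)\frac{dr}r\le\int_{(V'\setminus H)\cap\{|z|>1\}}\frac{dA}{|z|^2}\le2\int_\R\frac{d(y)+1}{1+y^2}\,dy<\infty .
\]
By the Ahlfors distortion theorem (see \cite{GM}), for large $z\in H$,
\[
\log|\Phi(z)|\ge\pi\int_{r_0}^{|z|}\frac{dr}{r\vartheta(r)}-C\ge\log|z|-C .
\]
The Julia--Wolff--Carath\'eodory theorem, applied to $\Phi:H\to\C_+$, gives $\Re\Phi\ge c\,u_m$ in $H$. Hence $\Re\Phi\ge c\,u_m^+$ in $V'$. Let $V=\{x<\psi(y)+1\}\subseteq V'$, and fix $z_1$ with $\dist(z_1,V)\ge1$. By \eqref{E:Lipk} and \eqref{E:kc}, the domain $V$ and a large multiple of $\Re\Phi(z)+\log|z-z_1|+1$ form a trap.

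\emph{Suppose that $\Om$ is not complete.} The function $F$ of Proposition~\ref{P:F} is holomorphic and not identically zero in $U=\{x<\psi(y)\}$. By \eqref{E:kc}, $u_m^+$ has the superharmonic majorant $C(1-\log|F|)$ in $U$. By the Riesz decomposition theorem, the Green potential of its Riesz measure is finite off the support of that measure. The Riesz measure is a multiple of length on $U\cap\{u_m=0\}$. Since $\beta(m)>-\infty$, we can use \eqref{E:Theta} with $\lam=\lam_m$. If $G$ is the Green function of $U$ with pole $\Theta(1)$, we conclude that
\begin{equation}\label{E:Green}
\int_{\{d>0\}}G(my+iy)\,dy<\infty .
\end{equation}

Let $|y|$ be large and $d=d(y)\ge C_1\log|y|$, where $C_1$ is a large constant. The point $z=my-d+iy$ satisfies $\Re(\lam_mz)=d$ and $|z|\le C|y|$. On the disc $|w-\lam_mz|\le d/2$ we have $|B\log(w+1)+B'|<d/2$. By Rouch\'e's theorem, this disc contains a point $w$ with $\Theta(w)=z$. Subordination gives
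\[
G(z)\ge\log\Big|\frac{w+1}{w-1}\Big|\ge\frac{2\Re w}{|w+1|^2}\ge c\,\frac d{y^2}.
\]
The segment from $z$ to $my+iy$ has length $d$, and its distance from $\partial U$ and from the pole is at least $cd$. By Harnack's inequality, $G(my+iy)\ge c\,d(y)/y^2$. So \eqref{E:Green} shows that $d(y)/(1+y^2)$ is integrable over the set where $d(y)\ge C_1\log|y|$. It is obviously integrable over the remaining set.
\end{proof}

\begin{remark}\label{R:log}
A logarithmic domain with $p$-frequencies in the sense of \cite{BGY} has a Lipschitz defining function, and $(-\infty,0]\subseteq\Lambda$. By \eqref{E:beta}, it has $\beta(0)\ge0$. So every Koenigs domain contained in a rotation of it satisfies (a). Moreover, if $\Int(\overline\Om)=\Om$ and $x<\psi(y)$, then $y$ is a limit of interior points of $E_x$, whence $\Delta(x,y)=\infty$. Thus Theorem~\ref{T:comb} contains the completeness statement of \cite[Theorem 1.4]{BGY}.
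\end{remark}

\section{Weak-star density and the proof of Theorem~\ref{T:weak}}\label{S:weak}

We say that $\Om$ \emph{dominates} a domain $G\supseteq\Om$ if $\sup_G|f|=\sup_\Om|f|$ for all $f\in H^\infty(G)$. We use two known results.

\begin{itemize}
\item Let $D\ne\C$ be a simply connected domain containing $\Om$. Then $H^\infty(D)$ is weak-star dense in $H^\infty(\Om)$ if and only if $\Om$ dominates no domain $G$ with $\Om\subsetneq G\subseteq D$. This is Sarason's theorem \cite[Corollary 2]{Sa}, in the form of \cite[Proposition 5.2]{BGY}.
\item If $D$ is a half-plane or a strip, then $\E_\infty(D)$ is weak-star dense in $H^\infty(D)$ \cite[Theorems 4.2 and 4.3]{BGY}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{T:weak}]
\emph{Necessity.} Some non-constant exponential is bounded in $\Om$, which gives (1). Let $D$ be the convex hull of $\Om$. Since $\E_\infty(\Om)\subset H^\infty(D)$, the domain $\Om$ dominates no larger subdomain of $D$. It dominates $\Int(\overline\Om)$, so (2) holds.

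Let $a,b$ be as in (3), and put $Q=\{a<\Im z<b\}$ and $G=\Int(\Om\cup\overline Q)$. The horizontal line at the height of a finite floor or ceiling lies in $\overline\Om$. It follows that $G$ is a domain with $\Om\cup Q\subseteq G\subseteq D$. Let $f\in H^\infty(G)$ with $|f|\le1$ in $\Om$, and suppose that $a$ is finite. If $\lim_{y\to a^-}\psi(y)=-\infty$, then the line $\Im z=a$ lies in $G\cap\overline\Om$, so $|f|\le1$ on it. If $\liminf_{y\to a^+}\psi(y)=-\infty$, then each $x+ia$ is a limit of points $x+iy_n\in\Om\cap Q$. In both cases the boundary values of $f|_Q$ have modulus at most $1$ almost everywhere on this line. The same applies to $b$ if it is finite. Hence $|f|\le1$ in $Q$, and by continuity in $G$. So $\Om$ dominates $G$, which forces $G=\Om$ and proves (3).

\emph{Sufficiency.} Let $D=\R+iI$ if $I\ne\R$, and let $D$ be a half-plane containing $\Om$ if $I=\R$. Suppose that $\E_\infty(\Om)$ is not weak-star dense. Then $\Om$ dominates a domain $G$ with $\Om\subsetneq G\subseteq D$. Adding to $G$ the interiors of its Jordan curves preserves these properties, so we may assume that $G$ is simply connected. We first prove:

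\smallskip
$(*)$ \emph{If a half-strip $B=(-\infty,x]+i[c,d]$, $c<d$, misses $\Om$ and has two points outside $G$, then it misses $G$.}
\smallskip

Otherwise, choose $w\in G\cap B$ not collinear with the two points. Follow the segments from $w$ towards them until they first leave $G$. We get a crosscut of $G$ with distinct end points which misses $\Om$. A Riemann map of $G$ takes it to a crosscut of $\D$ with distinct end points \cite[Proposition 2.14]{Pom}. The image of $\Om$ lies on one side of it, so its closure omits some $\sigma\in\partial\D$. The function $\zeta\mapsto1+\bar\sigma\zeta$ shows that $\Om$ does not dominate $G$. This proves $(*)$.

By (2), the open set $G\setminus\overline\Om$ is dense in $G\setminus\Om$. Pick $w_0\in G\setminus\overline\Om$. Note that every point outside $\overline\Om$ is interior to a half-strip, as in $(*)$, which misses $\Om$. If $I=\R$, such a half-strip around $w_0$ leaves $D$, which contradicts $(*)$.

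So $I\ne\R$. By (3), there cannot be both a floor below $\Im w_0$ and a ceiling above it. By symmetry, assume that there is no floor below $\Im w_0$. Then $I$ is bounded below, and
\[
c:=\inf\{\Im z:z\in G\setminus\overline\Om\}=\inf\{\Im z:z\in G\setminus\Om\}
\]
is finite and smaller than $\Im w_0$. Since $c$ is not a floor, there are $x\in\R$, $d>c$ and $y_n<c$ with $y_n\to c$, such that $\psi\ge x$ on $(c,d]$ and $\psi(y_n)\ge x$. The half-lines $(-\infty,x]+iy_n$ miss $\Om$, so they miss $G$ by the definition of $c$. Hence $(-\infty,x]+ic$ misses $G$ too. By $(*)$, so does $B=(-\infty,x]+i[c,d]$.

Finally, choose $w\in G\setminus\overline\Om$ with $c<\Im w<d$. A half-strip around $w$ which misses $\Om$ overlaps $B$. By $(*)$ it misses $G$, a contradiction.
\end{proof}

\begin{example}\label{X:weak}
Let $I=(-2,2)$, let $\psi=0$ on $[-1,1]$, and let
\[
\psi(y)=-\frac1{|y|-1}\,\sin^2\frac1{|y|-1}\qquad\text{for }1<|y|<2 .
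\]
Then $\Int(\overline\Om)=\Om$. The only floor is $1$ and the only ceiling is $-1$. By Theorem~\ref{T:weak}, $\E_\infty(\Om)$ is weak-star dense. However, $\overline\Om$ contains the lines $\Im z=\pm1$, and $\C\setminus\overline\Om$ has three components. If we keep $\psi$ on $(-2,0]$ and set $\psi=0$ on $[0,\infty)$, we get a domain of positive hyperbolic step which has no floor and whose exterior is disconnected.

These domains contradict the implication (1)$\Rightarrow$(2) of Theorems 1.1 and 1.2 of \cite{BGY}, respectively. The gap is in the proofs of Theorems 5.5 and 5.8 there, where a line contained in $\overline\Om\cap\overline Q$ is used as if it were contained in $\overline{\Om\cap Q}$.
\end{example}

\section{Examples for $p\in[1,\infty)$}\label{S:ex}

\subsection{Cantor combs}
Let $E$ be a non-empty compact nowhere dense subset of an open interval $I$. Let $\psi=1$ on $E$ and $\psi=0$ on $I\setminus E$. Then $\Int(\overline\Om)\ne\Om$. For $y\in E$, let $N(y,t)$ be the component of the $t$-neighbourhood of $E$ which contains $y$.

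\begin{corollary}\label{C:comb}
This domain is complete if and only if $\int_0^1|N(y,t)|\,dt/t=\infty$ for all $y$ in a dense subset of $E$.
\end{corollary}

\begin{proof}
Hypotheses (a) and (b) of Theorem~\ref{T:comb} hold. For $x\le0$ we have $\Delta=\infty$. For $0<x<1$, $y\in E$ and small $t$, we have $N_x(y,t)=N(y,t)$. Hence divergence on a dense set gives \eqref{E:Delta}.

Conversely, assume \eqref{E:Delta}. Since $N(\cdot,t)$ is locally constant on $E$, Fatou's lemma shows that the sets
\[
\Big\{y\in E:\int_0^{1/n}|N(y,t)|\,\frac{dt}t>1\Big\}
\]
are open in $E$. They are dense, by \eqref{E:Delta} with $x=1/2$. By Baire's theorem their intersection is dense, and the integral diverges at each of its points.
\end{proof}

\begin{example}\label{X:Cantor}
Start from $[0,1]$. At step $n\ge0$ there are $2^n$ intervals of length $d_n$; remove from each the central open interval of length $\ell_n$, where $(\ell_n)$ decreases. For the resulting set $E$, we have $|N(y,t)|=d_n+2t$ when $\ell_n<2t\le\ell_{n-1}$. By Corollary~\ref{C:comb}, $\Om$ is complete if and only if $\sum d_n\log(\ell_{n-1}/\ell_n)=\infty$. Since $d_{n+1}\le d_n/2$, summation by parts turns this into
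\[
\sum_nd_n\log\frac1{\ell_n}=\infty .
\]
The comb over the ternary Cantor set is therefore not complete. On the other hand, if $\ell_n=\frac14\exp(-2^n)$, then $d_n\ge2^{-n-1}$ and the comb is complete. Here $I$ may be bounded, a half-line, or $\R$. So in none of Theorems 1.1--1.3 of \cite{BGY} is condition (2) necessary for $p$-completeness.
\end{example}

\subsection{Two thin channels}
The next example is a counterpart of Akeroyd's crescents \cite{Ak1}.

\begin{example}
Let $\theta:(-\infty,0]\to(0,1]$ be continuous and non-decreasing, and let
\[
\Om=\{x>0,\ |y|<2\}\cup\{x\le0,\ 1<|y|<1+\theta(x)\}.
\]
Here $-1$ is a floor and $1$ is a ceiling, so $\E_\infty(\Om)$ is never weak-star dense. We claim that $\Om$ is complete if and only if
\begin{equation}\label{E:crescent}
\int_{-\infty}^0\frac{e^{\pi x/2}}{\theta(x)}\,dx=\infty .
\end{equation}
We may take $z_0=1$. Let $\rho(x)=\int_x^0ds/\theta(s)$ for $x\le0$, and $\rho(x)=0$ for $x\ge0$. In the two channels $\delta\le\theta/2$, so $k(z)\ge\rho(\Re z)$. Since $\rho$ is convex, also $k_c(z)\ge\rho(\Re z)$.

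Suppose that $\Om$ is not complete. The function $F$ of Proposition~\ref{P:F} vanishes for $|y|>2$, hence on the two outer components of $\C\setminus\overline\Om$. So it is not identically zero in the third component $U=\{x<0,\ |y|<1\}$, and $\log|F|$ is integrable against $\omega_U$. On the horizontal sides of $U$, for $x\le-1$, this measure is comparable to $e^{\pi x/2}dx$. Since $\log|F|\le-\eps\rho$, we get $\int\rho(x)e^{\pi x/2}dx<\infty$. By Fubini's theorem, \eqref{E:crescent} fails.

Conversely, suppose that \eqref{E:crescent} fails. Put $\vartheta(x)=\frac14\min\{\theta(x-2),e^{x-1}\}$ for $x\le1$, and let $V=\{x<1,\ |y|<1+\vartheta(x)\}$. On the curves $|y|=1+\vartheta(x)$ we have $\delta\ge\vartheta(x)$. Integrating along these curves, we find that on them
\[
k\le C+2\int_x^1\frac{ds}{\vartheta(s)}+2\log\frac1{\vartheta(x)}\le C+4\int_{x-1}^1\frac{ds}{\vartheta(s)} .
\]
Since $\vartheta$ is integrable, the Ahlfors estimate for harmonic measure \cite{GM} gives, for $x<0$,
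\[
\omega_V(\{\Re z\le x\})\le C\exp\Big(-\pi\int_x^0\frac{ds}{2+2\vartheta(s)}\Big)\le Ce^{\pi x/2}.
\]
Hence $\int k\,d\omega_V\le C+C\int_{-\infty}^1e^{\pi s/2}\vartheta(s)^{-1}ds<\infty$. By Theorem~\ref{T:main}(4), $\Om$ is not complete.
\end{example}

\subsection{A bounded interval of complete frequencies}

\begin{example}\label{X:saw}
Let $\psi(y)=\dist(|y|,\{1,2,4,8,\dots\})-\log(1+|y|)$ for $y\in\R$. This function is Lipschitz, $\beta(0)=-1$, and $\beta(m)=-\infty$ for $m\ne0$. By \eqref{E:beta}, the $p$-frequencies lie in a bounded interval of the negative axis. Nevertheless, $\int\psi^+(y)(1+y^2)^{-1}dy=\infty$, so $\Om$ is complete by Theorem~\ref{T:Lip}. According to \cite[Proposition 10.4]{BGY}, a bounded interval of frequencies is never complete when $\Om$ contains a right half-plane. This example shows that the hypothesis on $\Om$ cannot be removed.
\end{example}

\end{document}
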